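\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmgs}{Theorem GS}
\newtheorem*{corgs}{Corollary GS}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\K{{\mathbb K}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof of asymptotically optimal $k$-step nilpotency\\ of quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-step nilpotent algebra with $n$ generators needs at least
$\frac{n^2}{4}\cos^{-2}(\frac{\pi}{k+1})$ quadratic relations, by the
Golod--Shafarevich theorem. Iyudu and Shkarin proved that this bound is
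asymptotically sharp. We give a short proof of their theorem, over any field
and with the same number of relations. It rests on a greedy colouring and a
direct induction that exhibits a spanning set in each degree. The construction
does not depend on $k$, and it also gives an algebra with $n$ generators and $d$
relations whose Hilbert series lies between the Golod--Shafarevich series
for $(n,d)$ and for $(n+1,d+1)$.
\end{abstract}

\section{Introduction}

We work over a fixed field $\K$, on which there are no restrictions, and write
$\N=\{1,2,\dots\}$. A {\it quadratic algebra} with $n$ generators and $d$
relations is a quotient $R$ of the free associative algebra
$\K\langle x_1,\dots,x_n\rangle$ by an ideal generated by $d$ homogeneous
elements of degree $2$. Its component of degree $m$ is denoted $R_m$, and its
Hilbert series is $H_R(t)=\sum_{m\geq0}(\dim R_m)t^m$. For subspaces $U$ and $V$
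of $R$, the symbol $UV$ means the span of the products $uv$ with $u\in U$, $v\in V$.

Power series are compared coefficientwise. Let $G_{n,d}(t)$ be the expansion
of $(1-nt+dt^2)^{-1}$, cut off just before its first non-positive coefficient if
it has one. The inequality of Golod and Shafarevich \cite{gosh,popo} then takes
the following form.

\begin{thmgs} Every quadratic algebra $R$ with $n$ generators and $d\leq n^2$
relations satisfies $H_R\geq G_{n,d}$.
\end{thmgs}

\begin{definition} We say that $R$ is {\it $k$-step nilpotent} when $R_k=0$.
\end{definition}

For $k\geq2$ put
$$
\phi_k=\frac1{4\cos^2\frac{\pi}{k+1}}.
$$
If $d\leq n^2/4$, all coefficients of $(1-nt+dt^2)^{-1}$ are positive.
Otherwise $n=2\sqrt d\cos\alpha$ with $0<\alpha<\pi/2$, and the coefficient of
$t^m$ is $d^{m/2}\sin((m+1)\alpha)/\sin\alpha$. This gives the well-known
equivalence
\begin{equation}\label{thr}
\text{$G_{n,d}$ is a polynomial of degree $<k$}\iff d\geq\phi_kn^2,
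\end{equation}
and with it the next statement, see \cite{popo}.

\begin{corgs} A $k$-step nilpotent quadratic algebra with $n$ generators has at
least $\phi_kn^2$ relations.
\end{corgs}

Anick's conjecture \cite{ani} asserts that the bound in Theorem~GS is always
attained. It would imply that $\lceil\phi_kn^2\rceil$ relations suffice for
$k$-step nilpotency. This is trivial for $k=2$, and was proved by Anick
\cite{ani} for $k=3$ and by Iyudu and Shkarin \cite{is5} for $k=5$. Wisliceny
\cite{wis} showed that $n^2/4+O(n)$ relations suffice for finite dimensionality.
After treating $k=4,5$ in \cite{isgs}, Iyudu and Shkarin \cite{is} proved that
Corollary~GS is asymptotically sharp for every $k$. The purpose of this note is
to give a simpler proof of the last result.

\subsection{Results}

For $n\in\N$ and $k\geq2$ set
\begin{equation}\label{dnk}
d_{n,k}=\min_{n=q_1\geq q_2\geq\dots\geq q_k=0}\ \ \max_{1\leq j<k}\ q_j(n-q_{j+1}),
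\end{equation}
where the $q_j$ are integers. These are the numbers $d_{n,k}$ of \cite{is}: with
$a_j=q_j-q_{j+1}$, the product in (\ref{dnk}) becomes
$(a_j+\dots+a_{k-1})(a_1+\dots+a_j)$. The main result of \cite{is} consists of
the following two statements.

\begin{lemma}[{\cite[Lemma~1.2]{is}}]\label{est} For all $n\in\N$ and $k\geq2$,
$$
\phi_kn^2\leq d_{n,k}\leq\phi_kn^2+\frac{1+\phi_k}{2}\,n+\frac14.
$$
Consequently $d_{n,k}/n^2\to\phi_k$ as $n\to\infty$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~1.3]{is}}]\label{main} For all $n\in\N$ and
$k\geq2$, some quadratic $\K$-algebra with $n$ generators and $d_{n,k}$
relations is $k$-step nilpotent.
\end{theorem}

Our argument also bounds the whole Hilbert series. It shows that Anick's
conjecture holds up to a shift of both parameters by one. We have not found
this statement in the literature. It is not needed for Theorem~\ref{main}.

\begin{theorem}\label{hilb} For all $n,d\in\N$ with $d\leq n^2$, some quadratic
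$\K$-algebra $R$ with $n$ generators and $d$ relations satisfies
$G_{n,d}\leq H_R\leq G_{n+1,d+1}$.
\end{theorem}

Both theorems come from one construction.

\begin{definition}\label{alg} Let $n,d\in\N$ and
$M=\{(a,b)\in\{1,\dots,n\}^2:ab\leq d\}$. A colouring $c:M\to\{1,\dots,d\}$ is
{\it admissible} if any two distinct points $(a,b)$, $(a',b')$ of $M$ satisfy
\begin{equation}\label{adm}
b\leq b'\ \text{ and }\ ab'\leq d\quad\Longrightarrow\quad c(a,b)\neq c(a',b').
\end{equation}
Write $y_b=x_{n+1-b}$ for the generators $x_1,\dots,x_n$ listed backwards. The
{\it algebra of $c$} is given by these $n$ generators and the $d$ relations
$$
f_i=\sum_{c(a,b)=i}x_ay_b,\qquad 1\leq i\leq d.
$$
\end{definition}

An unused colour gives $f_i=0$. If $d\leq n^2$ and one wants exactly $d$
linearly independent relations, one may add further relations. This preserves
every upper bound on $\dim R_m$, so we shall not mention it again.

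\begin{theorem}\label{span} Let $R$ be the algebra of an admissible colouring,
and let $V_q\subseteq R_1$ be the span of $x_1,\dots,x_q$, with $V_0=0$. If
$q_1,\dots,q_m\in\{0,\dots,n\}$ satisfy
$$
q_1=n\qquad\text{and}\qquad q_j(n-q_{j+1})\leq d\ \ \text{for $1\leq j<m$},
$$
then $R_m=V_{q_1}V_{q_2}\cdots V_{q_m}$. In particular,
$\dim R_m\leq q_1q_2\cdots q_m$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} for all $k$ that we know of is the
one in \cite{is}. It partitions the generators, defines a partial order on a set
of monomials, computes its width and applies Dilworth's theorem. Nilpotency is
then proved by contradiction, from a lexicographically minimal non-zero word and
an inductively built sequence of auxiliary words. Lemma~\ref{est} is obtained
there from an analysis of the iterates of $x\mapsto t/(1-x)$ as functions of $t$.
Our main simplification is to prove the stronger Theorem~\ref{span}, which
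passes directly from one degree to the next. In addition, a greedy choice takes
the place of the partial order and Dilworth's theorem, and one trigonometric
identity takes the place of the analysis of iterates.

Several ingredients are borrowed. From \cite{is} we take the idea of splitting a
staircase-shaped set of monomials into classes and using the class sums as
relations, as well as the rounding step in the proof of Lemma~\ref{est}.
Lemma~\ref{col} is the textbook greedy colouring of an interval graph
\cite{west}, for the intervals $[b,d/a]$. Arguments that add one tensor factor
at a time, and the recursion $r\mapsto n-d/r$ for ratios of consecutive
dimensions, appear in work on quantum spin chains \cite{mov,cm}. There the
constraints are chosen independently at each position, so they do not define a
quadratic algebra.

Here is the construction in a small case.

\begin{example} For $n=4$ and $d=6$, one admissible colouring gives
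\begin{align*}
f_1&=x_1x_4,& f_2&=x_2x_4+x_1x_1,& f_3&=x_3x_4+x_1x_2,\\
f_4&=x_4x_4+x_1x_3,& f_5&=x_2x_3,& f_6&=x_3x_3+x_2x_2.
\end{align*}
Theorem~\ref{span} yields $R_5=V_4V_3V_2V_1V_0=0$. As $\phi_5=\frac13$,
Corollary~GS shows that five relations would not suffice. (Thus
$d_{4,5}=6=\lceil4^2/3\rceil$, and $n=4$ should be added to the list in the
second part of \cite[Theorem~1.4]{is}.)
\end{example}

\section{A combinatorial lemma}

\begin{lemma}\label{col} An admissible colouring exists for all $n,d\in\N$.
\end{lemma}

\begin{proof} Colour the points of $M$ one at a time, in non-decreasing order of
the second coordinate. On reaching $(a',b')$, give it a colour that does not yet
occur in the rectangle
$$
\{(a,b)\in M:\ a\leq d/b',\ b\leq b'\}.
$$
This is possible because the rectangle has at most $d$ points, one of which is
the uncoloured point $(a',b')$. Condition (\ref{adm}) holds for $b<b'$, since
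$(a,b)$ lies in this rectangle and was coloured earlier. It holds for $b=b'$,
since the two points then have the same rectangle and both lie in it.
\end{proof}

\section{Proof of Theorem~\ref{span}}

We use induction on $m$, starting from $R_1=V_n$. For the step from $m$ to
$m+1$, write $p=q_m$ and $q=q_{m+1}$. We know that $R_m=R_{m-1}V_p$ and
$p(n-q)\leq d$, and we need $R_{m+1}=R_mV_q$. In other words, we must show that
\begin{equation}\label{goal}
R_my_b\subseteq R_mV_q\qquad\text{for $1\leq b\leq n$}.
\end{equation}

If $b>n-q$, then $y_b\in V_q$ and (\ref{goal}) is clear. Let $b\leq n-q$, and
suppose that (\ref{goal}) holds for all smaller indices. For $1\leq a\leq p$ we
have $ab\leq p(n-q)\leq d$, so $(a,b)\in M$. Hence, in $R$,
$$
x_ay_b=-\sum x_{a'}y_{b'},
$$
where $(a',b')$ runs over the other points with the colour of $(a,b)$. None of
them has $b\leq b'\leq n-q$, for then $ab'\leq p(n-q)\leq d$, contrary to
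(\ref{adm}). So (\ref{goal}) is already known for every $b'$ in the sum, and
$$
R_{m-1}x_ay_b\subseteq\sum R_my_{b'}\subseteq R_mV_q.
$$
Summing over $a\leq p$ and using $R_m=R_{m-1}V_p$, we obtain (\ref{goal})
for $b$. \qed

\begin{remark} The same induction proves the general nilpotency criterion
\cite[Theorem~1.7]{is}. There each generator $x$ has a level
$\ell(x)\in\{1,\dots,k\}$, and the hypotheses make each $xy$ with
$\ell(x)\geq\ell(y)$ a linear combination of monomials $x'y'$ with
$\ell(y')<\ell(y)$ or $\ell(y')>\ell(x)$. Let $U_m$ be the span of the generators
of level at least $m$. If $R_m=R_{m-1}U_m$, then induction on $\ell(y)$ gives
$R_my\subseteq R_mU_{m+1}$ for every generator $y$. Hence $R_{k+1}=R_kU_{k+1}=0$.
\end{remark}

\section{Proofs of Theorem~\ref{main} and Lemma~\ref{est}}

\begin{proof}[Proof of Theorem~\ref{main}] Take $d=d_{n,k}$, and let $R$ be the
algebra of a colouring provided by Lemma~\ref{col}. Apply Theorem~\ref{span} to
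a sequence $q_1,\dots,q_k$ attaining the minimum in (\ref{dnk}). Since $q_k=0$,
we get $R_k=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{est}] The lower bound follows from
Theorem~\ref{main} and Corollary~GS. For the upper bound let
$\theta=\frac{\pi}{k+1}$, and for $1\leq j\leq k$ put
$$
\beta_j=\frac{\sin(j+1)\theta}{2\cos\theta\,\sin j\theta},
\qquad\text{so that}\qquad
1-\beta_j=\frac{\sin(j-1)\theta}{2\cos\theta\,\sin j\theta}
$$
by the identity $\sin(j+1)\theta+\sin(j-1)\theta=2\cos\theta\sin j\theta$. Thus
$\beta_j\in[0,1]$, $\beta_1=1$ and $\beta_k=0$. For $j<k$, the numbers
$u=\beta_j$ and $v=1-\beta_{j+1}$ lie in $[0,1]$ and have product
$\phi_k>\frac14$. Therefore
$$
1<2\sqrt{uv}\leq u+v\leq 1+uv=1+\phi_k.
$$
The inequality $u+v>1$ says that $\beta_j>\beta_{j+1}$. So the integers
$q_j=\lfloor n\beta_j+\frac12\rfloor$ satisfy $n=q_1\geq\dots\geq q_k=0$, and
\[
q_j(n-q_{j+1})\leq\Bigl(nu+\frac12\Bigr)\Bigl(nv+\frac12\Bigr)
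\leq\phi_kn^2+\frac{1+\phi_k}{2}\,n+\frac14.\qedhere
\]
\end{proof}

\section{The Hilbert series}

\begin{proof}[Proof of Theorem~\ref{hilb}] Let $R$ be the algebra of an
admissible colouring. The lower bound is Theorem~GS. For the upper bound write
$$
\bigl(1-(n+1)t+(d+1)t^2\bigr)^{-1}=\sum_{j\geq0}g_jt^j.
$$
Take any $m\geq1$ for which $g_0,\dots,g_{m-1}$ are positive, and put
$r_j=g_j/g_{j-1}$ for $1\leq j\leq m$. Then $r_1=n+1$, and the recursion
$g_{j+1}=(n+1)g_j-(d+1)g_{j-1}$ becomes
$$
r_j(n+1-r_{j+1})=d+1\qquad\text{for $1\leq j<m$},
$$
with both factors positive. Hence the integers
$q_j=\max\{0,\lceil r_j\rceil-1\}$ lie in $\{0,\dots,n\}$, and $q_1=n$. For $j<m$
we have $q_j<r_j$ and $n-q_{j+1}\leq n+1-r_{j+1}$, so the integer
$q_j(n-q_{j+1})$ is less than $d+1$. By Theorem~\ref{span},
$\dim R_m\leq q_1\cdots q_m$.

If $g_m>0$, this product is at most $r_1\cdots r_m=g_m$. If $g_m\leq0$, then
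$q_m=0$, and $R$ vanishes in all degrees from $m$ on. Thus
$H_R\leq G_{n+1,d+1}$.
\end{proof}

By (\ref{thr}), Theorem~\ref{hilb} and Corollary~GS, the least number of
quadratic relations that can make an algebra with $n$ generators $k$-step
nilpotent lies between $\lceil\phi_kn^2\rceil$ and
$\lceil\phi_k(n+1)^2\rceil-1$. Anick's conjecture predicts the first of these
values. As far as we know, this is still open for $k=4$ and for $k\geq6$.

\small

\begin{thebibliography}{99}

\bibitem{ani} D.~Anick, {\it Generic algebras and CW complexes}, in: Algebraic
topology and algebraic $K$-theory (Princeton, 1983), Ann. of Math. Stud.
{\bf113}, Princeton Univ. Press, 1987, 247--321.

\bibitem{cm} M.~Coudron and R.~Movassagh, {\it Unfrustration condition and
degeneracy of qudits on trees}, arXiv:1209.4395.

\bibitem{gosh} E.~Golod and I.~Shafarevich, {\it On the class field tower}
(Russian), Izv. Akad. Nauk SSSR Ser. Mat. {\bf28} (1964), 261--272.

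\bibitem{isgs} N.~Iyudu and S.~Shkarin, {\it The Golod--Shafarevich inequality
for Hilbert series of quadratic algebras and the Anick conjecture}, Proc. Roy.
Soc. Edinburgh {\bf A141} (2011), 609--629.

\bibitem{is5} N.~Iyudu and S.~Shkarin, {\it Optimal $5$-step nilpotent quadratic
algebras}, arXiv:1512.08594.

\bibitem{is} N.~Iyudu and S.~Shkarin, {\it Asymptotically optimal $k$-step
nilpotency of quadratic algebras and the Fibonacci numbers}, Combinatorica
{\bf37} (2017); arXiv:1601.00554. Statement numbers refer to the arXiv version.

\bibitem{mov} R.~Movassagh, E.~Farhi, J.~Goldstone, D.~Nagaj, T.~J.~Osborne and
P.~W.~Shor, {\it Unfrustrated qudit chains and their ground states},
arXiv:1001.1006.

\bibitem{popo} A.~Polishchuk and L.~Positselski, {\it Quadratic algebras},
University Lecture Series {\bf37}, American Mathematical Society, 2005.

\bibitem{west} D.~B.~West, {\it Introduction to graph theory}, 2nd ed., Prentice
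Hall, 2001.

\bibitem{wis} I.~Wisliceny, {\it Konstruktion nilpotenter assoziativer Algebren
mit wenig Relationen}, Math. Nachr. {\bf147} (1990), 75--82.

\end{thebibliography}

\end{document}
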